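# A short proof of the Chang–Guo–Yao theorem on regression with latent factors

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chang, Guo and Yao showed that factor loadings estimated from the autocovariances of least squares residuals converge at the same rate as when the regression coefficients are known. We give a short proof under their mixing and moment conditions, without stationarity. Regression and centring are projections in the time index, and sample autocovariance is a locally Lipschitz function of the data matrix. These two facts replace the expansion of the residual autocovariances. The proof also yields their theorem for nonlinear regression, and shows that a fixed number of lags attains the rate they obtained with a growing number.

## 1. Setting and previous results

We write $\|\cdot\|$ for the Euclidean or operator norm, $\|\cdot\|_F$ for the Frobenius norm, and $\sigma_j(\cdot)$ for the $j$th largest singular value. Positive constants $c,C$ do not depend on the dimensions, the lag or the sample size.

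### Model and estimator

We observe $y_t\in\mathbb R^p$ and $z_t\in\mathbb R^m$ for $1\le t\le T$, where

$$
y_t=Dz_t+\eta_t,\qquad \eta_t=Ax_t+\varepsilon_t,\qquad A^\top A=I_r,
$$

with $E\eta_t=0$ and $E\eta_tz_t^\top=0$. The number $r$ of factors is known and fixed, and $p,T\to\infty$.

For $k\ge1$, let $\Sigma_\eta(k)$, $\Sigma_x(k)$ and $\Sigma_{x\varepsilon}(k)$ be the averages over $1\le t\le T-k$ of $\operatorname{cov}(\eta_{t+k},\eta_t)$, $\operatorname{cov}(x_{t+k},x_t)$ and $\operatorname{cov}(x_{t+k},\varepsilon_t)$. The noise $\varepsilon_t$ is white and uncorrelated with present and past factors. Thus, as in [1, §2.2],

$$
\Sigma_\eta(k)=A\{\Sigma_x(k)A^\top+\Sigma_{x\varepsilon}(k)\}. \tag{1}
$$

Given a number of lags $K$, put

$$
M=\sum_{k=1}^K\Sigma_\eta(k)\Sigma_\eta(k)^\top ,
$$

with eigenvalues $\lambda_1\ge\lambda_2\ge\cdots$. After a rotation of the factors, the columns $a_1,\dots,a_r$ of $A$ are leading eigenvectors of $M$.

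To estimate $A$, regress $y_t$ on $z_t$ by least squares and subtract the sample mean from the residuals. Call the result $\hat\eta_t$, and put

$$
\hat\Sigma(k)=\frac1{T-k}\sum_{t=1}^{T-k}\hat\eta_{t+k}\hat\eta_t^\top,\qquad
\hat M=\sum_{k=1}^K\hat\Sigma(k)\hat\Sigma(k)^\top .
$$

The estimator $\hat A=(\hat a_1,\dots,\hat a_r)$ consists of $r$ leading orthonormal eigenvectors of $\hat M$.

### Conditions

The following are Conditions 2.1–2.5 of [1].

* **(C1)** The $\alpha$-mixing coefficients of $(y_t,z_t,x_t)$ satisfy $\sum_{n\ge1}\alpha(n)^{1-2/\gamma}\le C$ for some $\gamma>2$.
* **(C2)** Every coordinate of $z_t$, $Ax_t$ and $\varepsilon_t$ has absolute moment of order $2\gamma$ at most $C$.
* **(C3)** $Ez_tz_t^\top\succeq cI_m$ for all $t$.
* **(C4)** For some $\delta\in[0,1]$, the singular values of $\Sigma_x(1),\dots,\Sigma_x(K)$ lie in $[cp^{1-\delta},Cp^{1-\delta}]$.
* **(C5)** $\lambda_1>\dots>\lambda_r>0$.

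Let $\kappa_1=\min_{k\le K}\sigma_r(\Sigma_{x\varepsilon}(k))$ and $\kappa_2=\max_{k\le K}\|\Sigma_{x\varepsilon}(k)\|$. There are two regimes, for which we use a common notation.

| Regime | Assumption | $s$ | $\bar s$ |
|---|---|---|---|
| I | $\kappa_2=o(p^{1-\delta})$ | $p^{1-\delta}$ | $p^{1-\delta}$ |
| II | $p^{1-\delta}=o(\kappa_1)$ | $\kappa_1$ | $\kappa_2$ |

The main theorem of Chang, Guo and Yao [1, Theorem 2.1] states that, under (C1)–(C5) with $m$ and $K$ fixed,

$$
\|\hat A-A\|=O_p\big(\bar s\,s^{-2}\,p\,T^{-1/2}\big), \tag{2}
$$

provided this rate tends to zero. The rate is $p^\delta T^{-1/2}$ in regime I and $\kappa_1^{-2}\kappa_2pT^{-1/2}$ in regime II.

### Two conventions that the statement needs

1. **Rank.** The notation $\|\cdot\|_{\min}$, used in [1] for (C4) and $\kappa_1$, is defined there as the smallest *nonzero* singular value. The proof in [1] uses it as $\sigma_r$, which is its definition in the preprint version of [2]. We also use $\sigma_r$.
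2. **Basis.** The model determines $A$ only up to rotation. In (2), one must either align the two bases, or align signs and take the separation in (C5) to be uniform in $p$ and $T$. We prove both versions.

Section 5 shows that (2) is false, for every estimator, if either convention is dropped.

### Previous proofs

Lam, Yao and Bathia [2] obtained these rates for stationary models without regressors. The proof in [1] uses five lemmas and a proposition, and then refers to a perturbation lemma and a further argument in [2]. I know of no other proof under these hypotheses.

The perturbation step can now be shortened. Chen, Yang and Zhang [3] work with the singular vectors of stacked autocovariances. Yu, Wang and Samworth [4] give a version of the Davis–Kahan theorem, and of Wedin's theorem [5], that needs only population gaps. Neither paper treats the regression residuals, which account for the longest part of the proof in [1].

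Other recent work uses different hypotheses. Gao and Tsay [6] study a related regression model with diverging noise components. Qiao, Wang, Yao and Zhang [7] obtain sharper rates without regressors, under structural assumptions on the noise.

## 2. What is new

**Theorem 1.** *Assume (C1)–(C4) and either regime. Allow $m$ and $K$ to vary, with $m^2/T\to0$ and $1\le K\le T/2$. Put $\rho=\sqrt{(m+K)/T}$.*

**(a)** *With the minimum taken over orthogonal $r\times r$ matrices,*

$$
\min_O\|\hat A-AO\|_F=O_p(s^{-1}p\rho).
$$

**(b)** *Assume also (C5), and let $\tau=\min_{j\le r}(\lambda_j-\lambda_{j+1})/(Ks^2)>0$, where $\lambda_{r+1}=0$. Choose signs so that $a_j^\top\hat a_j\ge0$. Then*

$$
\|\hat A-A\|_F=O_p(\tau^{-1}\bar s\,s^{-2}p\rho).
$$

For fixed $m$ and $K$ we have $\rho\asymp T^{-1/2}$. Since $s\le\bar s$, part (a) gives (2) for aligned bases, without (C5). In regime II it improves the rate by the factor $\kappa_2/\kappa_1$.

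Part (b) gives (2) for the eigenvectors themselves when (C5) holds uniformly, meaning $\tau\ge c$. By (8) below, this holds whenever $\lambda_j/\lambda_{j+1}\ge1+c$ for $j<r$, and it is automatic for $r=1$. Neither part requires the rate to tend to zero.

The main simplification is Step 2 below, which handles regression and centring at all lags with one inequality. Step 1 is the standard variance bound for mixing sequences, also used in [1]. Stacking the lags follows [3]. Step 3 is a Wedin-type bound, proved by adapting the argument of [4] to pairs of singular vectors; I claim no novelty for the bound itself.

Beyond elementary linear algebra and probability, the proof uses two textbook inequalities.

* **Davydov** [8, Corollary A.2]. If $U$ and $V$ are measurable with respect to σ-fields with mixing coefficient $\alpha$, then $|\operatorname{cov}(U,V)|\le8\alpha^{1-2/\gamma}\|U\|_{L^\gamma}\|V\|_{L^\gamma}$.
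* **Weyl** [9, §7.3]. For matrices of the same size, $|\sigma_j(B)-\sigma_j(B')|\le\|B-B'\|$.

## 3. Proof of Theorem 1

Let $Y,Z,H$ be the matrices with columns $y_t/\sqrt T$, $z_t/\sqrt T$, $\eta_t/\sqrt T$, so that $Y=DZ+H$. Let $\iota=T^{-1/2}(1,\dots,1)^\top\in\mathbb R^T$.

Let $L_k$ be the $T\times T$ matrix with $T/(T-k)$ in the positions $(t+k,t)$ and zeros elsewhere. Then $\|L_k\|\le2$ for $k\le K$. For a $p\times T$ matrix $X$, define the $p\times pK$ matrix

$$
\Phi(X)=K^{-1/2}\big(XL_1X^\top,\ \dots,\ XL_KX^\top\big).
$$

Put $S=E\Phi(H)=K^{-1/2}(\Sigma_\eta(1),\dots,\Sigma_\eta(K))$. Then $M=KSS^\top$.

### Step 1. One variance bound

Let $\phi_t,\psi_t$ be any two coordinates of $(1,z_t,\eta_t)$, and let $0\le k\le K$. By (C2) and Cauchy–Schwarz, the products $\xi_t=\phi_{t+k}\psi_t$ are bounded in $L^\gamma$. Hence $|\operatorname{cov}(\xi_t,\xi_{t+n})|$ is at most $C$ for $0\le n\le k$. By Davydov's inequality, it is at most $C\alpha(n-k)^{1-2/\gamma}$ for $n>k$. So (C1) gives

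$$
\operatorname{var}\Big(\frac1{T-k}\sum_{t=1}^{T-k}\xi_t\Big)\le\frac{C(k+1)}T .
$$

Every entry of $H\iota$, $HZ^\top$, $ZZ^\top$ and $K^{1/2}\Phi(H)$ is such an average, and the first two matrices have mean zero. Summing over entries and applying Markov's inequality gives

$$
\begin{aligned}
\|H\iota\|&=O_p\big(\sqrt{p/T}\big), &\qquad \|ZZ^\top-EZZ^\top\|&=O_p\big(m/\sqrt T\big),\\
\|HZ^\top\|&=O_p\big(\sqrt{pm/T}\big), & \|\Phi(H)-S\|&=O_p\big(p\sqrt{K/T}\big).
\end{aligned} \tag{3}
$$

In particular, (C3) implies $\sigma_m(Z)\ge c$ with probability tending to one. We work on that event.

### Step 2. Regression and centring are projections

Let $P=Z^\top(ZZ^\top)^{-1}Z$. The matrix with columns $\hat\eta_t/\sqrt T$ is

$$
\hat H=Y(I-P)(I-\iota\iota^\top)=H(I-P)(I-\iota\iota^\top).
$$

With $\hat S=\Phi(\hat H)$ we have $\hat M=K\hat S\hat S^\top$.

Orthogonal projections are contractions, and $E\|H\|_F^2\le Cp$. Hence $\|\hat H\|\le\|H\|=O_p(\sqrt p)$, and by (3),

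$$
\|\hat H-H\|\le\|HP\|+\|H\iota\|\le\frac{\|HZ^\top\|}{\sigma_m(Z)}+\|H\iota\|=O_p(\sqrt p\,\rho).
$$

For any $p\times T$ matrices $X$ and $W$, the identity $XL_kX^\top-WL_kW^\top=(X-W)L_kX^\top+WL_k(X-W)^\top$ gives

$$
\|\Phi(X)-\Phi(W)\|\le\max_{k\le K}\|XL_kX^\top-WL_kW^\top\|\le2(\|X\|+\|W\|)\,\|X-W\|. \tag{4}
$$

Taking $X=\hat H$ and $W=H$, and adding the last bound in (3), we obtain

$$
\Delta:=\|\hat S-S\|=O_p(p\rho). \tag{5}
$$

The rest of the proof is deterministic.

### Step 3. Singular vectors

Extend the columns of $A$ and $\hat A$ to singular value decompositions

$$
S=\sum_{i=1}^p\sigma_ia_iv_i^\top,\qquad \hat S=\sum_{i=1}^p\hat\sigma_i\hat a_i\hat v_i^\top .
$$

Put $c_{ij}=a_i^\top\hat a_j$ and $d_{ij}=v_i^\top\hat v_j$. By Weyl's inequality, the vectors $S\hat v_j-\sigma_j\hat a_j$ and $S^\top\hat a_j-\sigma_j\hat v_j$ each have length at most $2\Delta$. Their coordinates along $a_i$ and $v_i$, respectively, form the pair

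$$
\sigma_i\,(d_{ij},c_{ij})-\sigma_j\,(c_{ij},d_{ij})\in\mathbb R^2 .
$$

The vectors $(d_{ij},c_{ij})$ and $(c_{ij},d_{ij})$ have equal length, so this pair has length at least $|\sigma_i-\sigma_j||c_{ij}|$. Bessel's inequality now gives, for every $j$,

$$
\sum_{i=1}^p(\sigma_i-\sigma_j)^2c_{ij}^2\le8\Delta^2. \tag{6}
$$

For a nonempty set $N\subseteq\{1,\dots,r\}$, let $A_N$ and $\hat A_N$ consist of the columns indexed by $N$. Take a polar decomposition $A_N^\top\hat A_N=OR$, with $O$ orthogonal and $0\preceq R\preceq I$. Then

$$
\|\hat A_N-A_NO\|_F^2=2\operatorname{tr}(I-R)\le2\operatorname{tr}(I-R^2)=2\sum_{j\in N,\ i\notin N}c_{ij}^2 .
$$

With $\operatorname{gap}(N)=\min_{j\in N,\,i\notin N}|\sigma_i-\sigma_j|$, inequality (6) therefore yields

$$
\operatorname{gap}(N)\,\|\hat A_N-A_NO\|_F\le4\sqrt{|N|}\,\Delta. \tag{7}
$$

### Step 4. The gaps

By (1), the range of $S$ lies in that of $A$, so $\sigma_{r+1}=0$. For a unit vector $w\in\mathbb R^r$,

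$$
\|S^\top Aw\|^2=\frac1K\sum_{k=1}^K\big\|A\Sigma_x(k)^\top w+\Sigma_{x\varepsilon}(k)^\top w\big\|^2 .
$$

In each summand, the first vector has length of order $p^{1-\delta}$ and the second has length in $[\kappa_1,\kappa_2]$. In either regime, one is uniformly negligible beside the other. So for large $p$ and $T$, the triangle inequality gives

$$
cs\le\sigma_r\le\sigma_1\le C\bar s. \tag{8}
$$

For (a), take $N=\{1,\dots,r\}$. Then $\operatorname{gap}(N)=\sigma_r\ge cs$, and (5) and (7) give the result.

For (b), take $N=\{j\}$ for each $j\le r$. Our choice of signs allows $O=1$. Since $\lambda_i=K\sigma_i^2$,

$$
\operatorname{gap}(\{j\})\ge\min_{i\le r}\frac{\lambda_i-\lambda_{i+1}}{K(\sigma_i+\sigma_{i+1})}\ge\frac{\tau s^2}{2C\bar s}.
$$

Apply (5) and (7), and sum over the $r$ columns. ∎

### Comparison with the original proof

| Task | Proof in [1] | Proof above |
|---|---|---|
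| Residuals and centring | A rate for $\hat D-D$, then a five-term expansion with one term split into three | Two projections and (4) |
| Lagged sample moments | Four kinds: $zz^\top$, $z\eta^\top$, $\eta z^\top$, $\eta\eta^\top$ | Only $\eta\eta^\top$ |
| Fourth moment of the residual mean | Used | Not needed |
| Bound on $\hat M-M$ | A further lemma | Not needed |
| Smallness of the perturbation | Checked in each regime | Not needed |
| Eigenvectors | Referred to a lemma and a proof in [2] | Proved in Step 3 |

## 4. Nonlinear regression

The same proof gives the second theorem on loadings in [1], Theorem 4.2. There $y_t=g(u_t)+\eta_t$ with $u_t$ observed and $E(\eta_t\mid u_t)=0$. The regressors $z_t=(l_1(u_t),\dots,l_m(u_t))^\top$ are values of basis functions. Conditions 4.2, 4.3 and 4.5 of [1] supply (C3), the moment bound on $z_t$, and

$$
g(u_t)=Dz_t+e_t,\qquad \max_i|e_{it}|\le b:=Cm^{-\beta},\qquad \|Ez_tz_t^\top\|\le C, \tag{9}
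$$

where $\beta>1/2$. (The exponent $\beta$ is called $\lambda$ in [1].)

**Theorem 2.** *In this model, assume (C1)–(C4), (9) and either regime. Let $m\asymp T^{1/(2\beta+1)}$ and $1\le K\le T/2$. Then statements (a) and (b) of Theorem 1 hold.*

*Proof.* The choice of $m$ gives $m^2/T\to0$ and $b\asymp\sqrt{m/T}\le\rho$. Let $G$ have columns $e_t/\sqrt T$, so that $\|G\|\le\sqrt p\,b$.

Run Steps 1 and 2 with $H'=H+G=Y-DZ$ in place of $H$, keeping the same $S$. The vectors $\eta_t+e_t=y_t-Dz_t$ satisfy the same mixing and moment bounds, so the variance bound is unchanged. Three means change:

$$
\|EH'\iota\|\le\sqrt p\,b,\qquad \|EH'Z^\top\|\le C\sqrt p\,b,\qquad \|E\Phi(H')-S\|\le Cpb .
$$

The first bound is immediate. The second holds because $\|EGZ^\top w\|\le\sqrt p\,b\,(w^\top E[ZZ^\top]w)^{1/2}$ for every $w$. The third follows by taking expectations in (4). Since $b=O(\sqrt{m/T})$, Step 2 still gives (5). Steps 3 and 4 are unchanged. ∎

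Theorem 4.2 of [1] assumes $\beta\ge1$, $K=o(\sqrt T)$ and a smallness condition. Its rate is $\bar s\,s^{-2}p\rho'$, where

$$
\rho'=K^{1/2}T^{-1/2}+K^{-1}T^{(1-\beta)/(2\beta+1)}\asymp\frac{K^{1/2}+m^{3/2}/K}{\sqrt T}.
$$

Since $m^{1/2}\le\max(K^{1/2},m^{3/2}/K)$, we always have $\rho=O(\rho')$. Thus Theorem 2 implies that result, with the conventions of Section 1.

For fixed $K$, the new bound is smaller by a factor of order $m$. One lag already gives $\rho\asymp T^{-\beta/(2\beta+1)}$, which $\rho'$ attains only when $K\asymp m$. For example, in regime I with $\delta=0$, $\beta=2$ and $K=1$, the rate improves from $T^{-1/5}$ to $T^{-2/5}$.

## 5. The two conventions are necessary

This section is not used in the proofs above.

**Proposition 3.** *Suppose (C5) means only that the eigenvalues are distinct for each $(p,T)$. Then no estimator is consistent for the columns of $A$, up to sign, in all models satisfying the hypotheses of (2). If instead zero singular values are ignored in (C4), or in the definition of $\kappa_1$, then no estimator is consistent in all such models even for the column space of $A$.*

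*Proof.* Take $r=2$, $m=K=1$, $D=0$ and $p$ divisible by 4. Let $Q=(q_1,q_2,q_3)$ have orthonormal columns with entries $\pm p^{-1/2}$. Let $z_t\in\mathbb R$, $\nu_t\in\mathbb R^3$ and $\omega_t\in\mathbb R^2$ be standard Gaussian, independent of each other and across time. Put

$$
\varepsilon_t=\sqrt p\,Q\nu_t,\qquad f_t=\omega_t+\omega_{t-1}.
$$

Each row of the following table defines two models, one for each choice of $A$.

| Row | $x_t^\top$ | Choices of $A$ | $\Sigma_x(1)$ | $\Sigma_{x\varepsilon}(1)$ |
|---|---|---|---|---|
| 1 | $(\sqrt{p+1}\,f_{1t},\ \sqrt p\,f_{2t})$ | $(q_1,q_2)$ or $(q_2,q_1)$ | $\operatorname{diag}(p+1,p)$ | $0$ |
| 2 | $(\sqrt p\,f_{1t},\ p^{-1}a_2^\top\varepsilon_{t-1})$ | $(q_1,q_2)$ or $(q_1,q_3)$ | $\operatorname{diag}(p,0)$ | $\operatorname{diag}(0,1)A^\top$ |
| 3 | $(f_{1t}+a_1^\top\varepsilon_{t-1},\ f_{2t})$ | $(q_1,q_2)$ or $(q_1,q_3)$ | $I_2$ | $\operatorname{diag}(p,0)A^\top$ |

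All these models are Gaussian and 1-dependent, and the coordinates of $Ax_t$ and $\varepsilon_t$ have bounded variance. So (C1)–(C3) hold. By (1), the columns of $A$ are eigenvectors of $M$ with $\lambda_1>\lambda_2>0$.

Row 1 is in regime I with $\delta=0$. So is row 2, if zero singular values are ignored in (C4). Row 3 is in regime II with $\delta=1$ and $\kappa_1=\kappa_2=p$, if they are ignored in $\kappa_1$. In each case the rate in (2) would be $T^{-1/2}$, however fast $p$ grows.

The data are equivalent to the centred Gaussian vector $(z_t,\ p^{-1/2}Q^\top y_t)_{t\le T}\in\mathbb R^{4T}$. Fix $T$ and let $p\to\infty$. Under either choice of $A$, its covariance matrix converges to that of $(z_t,\ \nu_t+h_t)_{t\le T}$, where in the three rows

$$
h_t^\top=(f_{1t},f_{2t},0),\qquad (f_{1t},0,0),\qquad (\nu_{1,t-1},0,0),
$$

respectively. Each limiting covariance matrix is nonsingular, so the densities converge pointwise. By Scheffé's lemma, the total variation distance between the two models in a row tends to zero.

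Choose $p=p_T\ge T$ so large that this distance is at most $1/T$. An estimator consistent under both models would then give a test between them with both error probabilities tending to zero, which is impossible. In row 1 this applies to the columns of $A$ up to sign. In rows 2 and 3 it applies to the column space. ∎
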